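\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{\ldotp\ldotp}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\BWT}{\mathrm{BWT}}
\newcommand{\LCE}{\operatorname{LCE}}
\newcommand{\lcp}{\operatorname{lcp}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\win}{\operatorname{in}}
\newcommand{\wend}{\operatorname{end}}
\setlist[enumerate]{itemsep=0ex,parsep=1pt,topsep=2pt}

\title{Sublinear-Time BWT Construction and\\ Optimal LCE Data Structure: A Short Proof}
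\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Burrows--Wheeler transform (BWT) lists the symbols of a text in the order of the suffixes that follow them. Kempa and Kociumaka (STOC 2019) showed that the BWT of a packed binary text of length $n$ can be built in $\Oh(n/\sqrt{\log n})$ time and $\Oh(n/\log n)$ space. They also gave an optimal data structure for longest common extension (LCE) queries. Their proof requires a detailed analysis of periodic regions, fast wavelet tree construction, and offline orthogonal range counting.

We give a short proof of both results, with the same deterministic time and space bounds and for the same alphabets. The main observation is that a periodic region needs special treatment only if it is longer than $n^{2/3}$. Shorter regions go through the same radix sort as the rest of the text, and longer ones are so few that binary search handles them. We also replace the construction of synchronizing sets with a greedy rule justified by averaging. The only external tools are the classical linear-time suffix array and LCE constructions.
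\end{abstract}

\section{Introduction}\label{sec:intro}

A text of length $n$ over an alphabet of size $\sigma$ fits in $\Oh(n/\log_\sigma n)$ machine words, whereas its suffix array~\cite{MM93} occupies $n$ words. Compressed indexes~\cite{FM05,GV05} close this gap, and the costly step in building them is to compute the \emph{Burrows--Wheeler transform} (BWT)~\cite{BW94}. Both the input and the output of this step are shorter than $n$ words, so one may hope to spend less than constant time per symbol.

\paragraph{BWT Construction}
Linear time within $\Oh(n/\log_\sigma n)$ words of space was achieved for binary texts by Hon et al.~\cite{HSS09}. For general alphabets, it was achieved by Belazzougui~\cite{Bel14} and, deterministically, by Munro et al.~\cite{MNN17}. Kempa and Kociumaka~\cite[Theorems 6.3, 6.5, and 8.11]{KK19} lowered the time to $\Oh(n\log\sigma/\sqrt{\log n})$ for $\log\sigma\le\sqrt{\log n}$, within the same space. They also showed that a faster algorithm for binary texts would improve on the inversion counting algorithm of Chan and P\u{a}tra\c{s}cu~\cite{CP10}. Later work has carried their method over to compressed suffix arrays~\cite{KK23,KK26a,KK26b}, broadened the evidence for its optimality~\cite{KK25}, and given time-optimal constructions of its main tool, the \emph{string synchronizing set}, for more parameter values~\cite{EK26}. We know of no shorter proof of the BWT theorem than the original.

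We reprove that theorem in full. For every $\sigma=n^{\Oh(1)}$, our algorithm is deterministic, takes $\Oh(n\min(1,\log\sigma/\sqrt{\log n}))$ time, and uses $\Oh(n/\log_\sigma n)$ words (Theorem~\ref{thm:bwt}). We do not revisit the conditional lower bound.

\paragraph{LCE Queries}
A \emph{longest common extension} query~\cite{LV88} asks how many initial symbols two given suffixes share. Constant query time after $\Oh(n)$-time preprocessing is classical. The second main result of~\cite{KK19}, which first appeared in~\cite{Koc18}, reduces the preprocessing time and the space to the optimal $\Oh(n/\log_\sigma n)$. We obtain this result on the way to the BWT (Theorem~\ref{thm:lce}).

\paragraph{Our Techniques}
We keep the outline of~\cite{KK19}. For $\tau=\Theta(\log_\sigma n)$, we sample $\Oh(n/\tau)$ positions in a locally consistent way and sort the sampled suffixes. All other suffixes are grouped by their \emph{distinguishing prefixes}, which reach just past the next sampled position. The difficulty is that periodic regions contain no samples. In~\cite{KK19}, the positions in these regions are classified by Lyndon root, type, and exponent, and their ranks are computed using range counting and balanced search trees. Three changes shorten the argument.
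\begin{enumerate}
\item We treat all positions within distance $L\approx n^{2/3}$ of the next sample alike, whether they are periodic or not. They have only $n^{1-\Omega(1)}$ different distinguishing prefixes, and one radix sort produces their BWT symbols for any alphabet. The remaining positions form $\Oh(n^{1/3}\log n)$ arithmetic progressions, each already sorted by suffix order, and we merge these naively.
\item To sort the sampled suffixes, we cut long gaps between samples into steps of length $\tau$. The sorting then needs no periodic case.
\item We choose the sample greedily from a table of substring frequencies. This replaces the scores, active blocks, and boundary sets of~\cite[Section 8]{KK19}, along with their simulation on packed text.
\end{enumerate}

Several ingredients are borrowed. The reduced string, the shape of the LCE query, and the rule of sampling a window when its preferred substring lies at one of its ends all come from~\cite{KK19}. That rule is related to minimizers~\cite{SWA03,RHH04}. Grouping suffixes by distinguishing prefixes of unbounded length is the principle of prefix-free parsing~\cite{BGK19}, whose cost depends on the total length of the distinct phrases, which can be linear in $n$. Our radix sort alternates long and packed short steps as in~\cite{CP10,BGKS15,MNV16}, with the layout of a wavelet matrix~\cite{CNO15}. Merging by binary search is standard~\cite{DLM00}. Golan et al.~\cite{GTK25} use a greedy ratio rule of the same kind as ours to design minimizers of low density on random strings.

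\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:sync} specifies the sample. We sort the sampled suffixes in Section~\ref{sec:sort}, answer LCE queries in Section~\ref{sec:lce}, and build the BWT in Section~\ref{sec:bwt}. The sample is constructed in Section~\ref{sec:construction}, which does not rely on Sections~\ref{sec:sort}--\ref{sec:bwt}.

\section{Preliminaries}\label{sec:prelim}

The input is a text $T[1\dd n]$ over $[0\dd\sigma)$, where $2\le\sigma=n^{\Oh(1)}$. We set $T[i]=\$$ for $i\notin[1\dd n]$, where $\$$ is a new smallest symbol, and write $T_i$ for the infinite string $T[i]T[i+1]\cdots$. A round bracket excludes an endpoint, as in $T[i\dd j)$. The length of the longest common prefix of $X$ and $Y$ is $\lcp(X,Y)$. Logarithms are binary.

\subsection{Suffix Array and BWT}

The suffix array $\SA[1\dd n]$ lists the positions $i\in[1\dd n]$ in \emph{suffix order}, that is, by increasing $T_i$. We have $\BWT[x]=T[\SA[x]-1]$, except that $\BWT[x]=T[n]$ when $\SA[x]=1$. As in~\cite{KK19}, this exceptional index $\SA^{-1}[1]$ is part of the output. For distinct $i,j\in[1\dd n]$, let $\LCE(i,j)=\lcp(T_i,T_j)$; queries with $i=j$ are trivial. We use the following result as a black box.

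\begin{proposition}[\cite{KSB06,BFP05}]\label{prop:classic}
Given a string of $m$ integers of magnitude $m^{\Oh(1)}$, one can deterministically build, in $\Oh(m)$ time and space, its suffix array and a data structure answering its LCE queries in $\Oh(1)$ time.
\end{proposition}

\subsection{Word RAM Model}

Machine words have at least $\log n$ bits, and space is measured in words. The text and its BWT are \emph{packed}, with $\lceil\log\sigma\rceil$ bits per symbol. Let
\[
b=\lceil\log(\sigma+2)\rceil,\qquad \tau=\Big\lfloor\frac{\log n}{24\,b}\Big\rfloor,\qquad K=2^{3\tau b}\le n^{1/8}.
\]
If $\tau<3$, then $\log_\sigma n=\Oh(1)$, and both of our theorems follow from Proposition~\ref{prop:classic}. We therefore assume $\tau\ge3$, so that $\tau=\Theta(\log_\sigma n)$. A cost is \emph{negligible} if it is $n^{1-\Omega(1)}$. Such a cost is in particular $\Oh(n/\tau)$.

Internally, we use $b$ bits per symbol, which leaves room for $\$$ and for a \emph{blank} symbol. The codes preserve the order of symbols, and earlier symbols occupy more significant bits. Lookup tables convert between the two formats, $\tau$ symbols at a time, in $\Oh(n/\tau)$ total time. We can then extract any substring of length $\Oh(\tau)$ as an integer in constant time.

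The \emph{context} of position $i$ is $C_i=T[i\dd i+3\tau)$. There are at most $K$ possible contexts, so a table of negligible cost gives the lcp of any two of them.

\subsection{Periodic Strings}

A string $X$ has \emph{period} $p\ge1$ if $X[i]=X[i+p]$ for all $i\in[1\dd|X|-p]$. We call $X$ \emph{periodic} if it has a period $p\le\frac13\tau$. Substrings of periodic strings are periodic. We need only one folklore property of such strings.

\begin{lemma}\label{lem:ext}
Let $X$ be a string of length at least $\frac23\tau$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $X$ is a suffix of a string $Y$ with period $p\le\frac13\tau$, and $a$ is a symbol such that $Xa$ is periodic, then $Ya$ has period $p$.
\item At most one symbol $a$ makes $Xa$ periodic, and at most one makes $aX$ periodic.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q\le\frac13\tau$ be a period of $Xa$, and let $m=|X|+1$. Since $m-p-q\ge1$, we have $a=X[m-q]=X[m-q-p]=X[m-p]$, which proves (a). If $Xa$ is periodic, then so is $X$, and (a) with $Y=X$ determines $a$. The claim about $aX$ follows by reversal.
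\end{proof}

\section{Weak Synchronizing Sets}\label{sec:sync}

The following relaxation of the synchronizing sets of~\cite{KK19} is enough for our purposes.

\begin{definition}\label{def:sync}
Let $\Sy\subseteq[1\dd n]$ contain $n$. For $i\in[1\dd n]$, let $d(i)=\min\{k\ge0: i+k\in\Sy\}$. We call $\Sy$ a \emph{weak synchronizing set} if it has two properties.
\begin{enumerate}
\item \emph{Consistency:} if $i,j\ge1$ and $T[i\dd i+2\tau)=T[j\dd j+2\tau)$, then $\Sy$ contains both $i$ and $j$ or neither.
\item \emph{Density:} if $d(i)\ge2\tau$, then $T[i+2\tau\dd i+d(i)+\tau)$ is periodic.
\end{enumerate}
\end{definition}

A \emph{gap} is an interval $(s\dd s']$, where $s<s'$ are consecutive elements of $\Sy\cup\{0\}$. The gaps partition $[1\dd n]$, and $d(i)=s'-i$ for $i\in(s\dd s']$. We prove the next statement in Section~\ref{sec:construction} and fix the resulting set $\Sy$ until then.

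\begin{proposition}\label{prop:sync}
In $\Oh(n/\tau)$ time, one can construct a weak synchronizing set $\Sy$ of size $\Oh(n/\tau)$, as a sorted array, along with a data structure that finds the gap containing a given position in $\Oh(1)$ time.
\end{proposition}

The context of a position determines the text up to the next sample, provided that we know how far away that sample is.

\begin{fact}\label{fact:agree}
If $i,j\in[1\dd n]$ satisfy $C_i=C_j$, then $T[i\dd i+k)=T[j\dd j+k)$ for $k=\min(d(i),d(j))$.
\end{fact}
\begin{proof}
We may assume $k>3\tau$. By density, $T[i+2\tau\dd i+k)$ and $T[j+2\tau\dd j+k)$ are periodic. They share their first $\tau$ symbols, so repeated use of Lemma~\ref{lem:ext}(b) shows that they are equal.
\end{proof}

\section{Sorting Suffixes Starting in Synchronizing Sets}\label{sec:sort}

We walk through the text in steps of length $\tau$, stopping early whenever we meet an element of $\Sy$. Formally, let $z_1=1$ and, as long as $z_u<n$, let
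\[
z_{u+1}=z_u+\min\big(\tau,\;1+d(z_u+1)\big).
\]
The walk visits all of $\Sy$ and ends at $z_m=n$, where $n/\tau\le m\le|\Sy|+n/\tau+1$. Define a string $T'$ of length $m$ by $T'[u]=C_{z_u}$.

\begin{lemma}\label{lem:walk}
Let $u\ne v$ and $\ell=\lcp(T'[u\dd m],T'[v\dd m])$. Then $u+\ell,v+\ell\le m$, and
\[
T[z_u\dd z_{u+\ell})=T[z_v\dd z_{v+\ell}),\qquad C_{z_{u+\ell}}\ne C_{z_{v+\ell}}.
\]
\end{lemma}
\begin{proof}
The symbol $T'[m]=C_n$ occurs only once in $T'$, because no earlier context has $\$$ in second place. Hence, the two suffixes of $T'$ have a mismatch before either one ends. By consistency, $C_i$ determines which of $i+1,\ldots,i+\tau$ belong to $\Sy$. It thus determines the length of the step taken from $i$, as well as the symbols passed in that step. The first $\ell$ steps from $z_u$ and from $z_v$ therefore spell the same string.
\end{proof}

It follows that $T_{z_u}\prec T_{z_v}$ exactly when $T'[u\dd m]\prec T'[v\dd m]$, and that
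\[
\LCE(z_u,z_v)=z_{u+\ell}-z_u+\lcp(C_{z_{u+\ell}},C_{z_{v+\ell}}).
\]
We apply Proposition~\ref{prop:classic} to $T'$ and store, with each element of $\Sy$, its index in the walk. This gives the following.

\begin{proposition}\label{prop:sort}
In $\Oh(n/\tau)$ time, one can arrange $\Sy$ in suffix order and build a data structure that returns $\LCE(i,j)$ for $i,j\in\Sy$ in $\Oh(1)$ time.
\end{proposition}

\section{Data Structure for LCE Queries}\label{sec:lce}

Consider a query $\LCE(i,j)$ with $i\ne j$. If $C_i\ne C_j$, the answer is $\lcp(C_i,C_j)$. Otherwise, let $k=\min(d(i),d(j))$. Fact~\ref{fact:agree} gives $\LCE(i,j)=k+\LCE(i+k,j+k)$, and at least one of $i+k$ and $j+k$ is in $\Sy$. If the contexts of these two positions differ, we again finish by table lookup. If they are equal, then both positions are in $\Sy$ by consistency, and Proposition~\ref{prop:sort} applies.

\begin{theorem}\label{thm:lce}
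For a packed text $T\in[0\dd\sigma)^n$ with $\sigma=n^{\Oh(1)}$, a data structure answering LCE queries in $\Oh(1)$ time can be built deterministically in $\Oh(n/\log_\sigma n)$ time and space.
\end{theorem}

In particular, we can now compare any two suffixes in constant time.

\section{BWT Construction}\label{sec:bwt}

Let $L=\lceil n^{2/3}\rceil$, and note that $L\ge2\tau$. A position $i\in[1\dd n]$ is \emph{shallow} if $d(i)<L$ and \emph{deep} otherwise. Its \emph{depth} is $\delta(i)=\min(d(i),L)$. We compute the symbols preceding shallow positions one depth at a time, and we then interleave them with the symbols preceding deep positions.

\subsection{Distinguishing Prefixes}

The \emph{distinguishing prefix} of $i$ is $D_i=T[i\dd i+\delta(i)+3\tau)$, and the \emph{key} of $i$ is the triple $(C_i,\delta(i),C_{i+\delta(i)})$. Positions with the same key form a \emph{class}. Keys can be computed in constant time, and there are at most $K^2$ classes of each depth.

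\begin{lemma}\label{lem:class}
The class of $i$ consists of the positions $j\in[1\dd n]$ at which $D_i$ occurs. In particular, each class is contiguous in $\SA$.
\end{lemma}
\begin{proof}
Suppose that $j$ has the same key as $i$. The first $\delta(i)$ symbols of $T_i$ and $T_j$ agree by Fact~\ref{fact:agree}, and the next $3\tau$ symbols are part of the key. Conversely, suppose that $D_i$ occurs at $j$. By consistency, $i+t\in\Sy$ is equivalent to $j+t\in\Sy$ for all $t\in[0\dd\delta(i)]$. Hence $\delta(j)=\delta(i)$, and the keys are equal.
\end{proof}

\begin{lemma}\label{lem:list}
In $\Oh(n/\tau)$ time, one can list the shallow classes in suffix order, each with its depth, its size, and one of its elements, called its \emph{representative}.
\end{lemma}
\begin{proof}
We keep a counter and a representative for each of the $K^2L=\Oh(n^{11/12})$ possible keys of depth below $L$. First, for the leftmost shallow position of every gap, we increment the counter of its class and make it the representative.

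The other shallow positions are exactly those of the form $i+1$ with $0<d(i)<L$. For such $i$, deleting the first symbol of $D_i$ gives $D_{i+1}$. By Lemma~\ref{lem:class}, the shift $i\mapsto i+1$ thus maps the entire class of $i$ into a single class, whose depth is smaller by one. So we visit the depths $L-1,\ldots,1$ in turn. For each nonempty class of the current depth, with representative $i$, we add its counter to that of the class of $i+1$ and make $i+1$ the representative of the latter. By downward induction on the depth, the counters become the class sizes.

Finally, we merge-sort the representatives using Theorem~\ref{thm:lce}. Everything after the scan of the gaps takes negligible time.
\end{proof}

\subsection{The Shallow Case}

For $k\ge0$, let $P_k$ list the positions $i$ with $d(i)=k$ in suffix order. Let $B_k$ be the string of the symbols $T[i-1]$ for $i\in P_k$, in the same order. The list $P_0$ is given by Proposition~\ref{prop:sort}, the sizes $|P_k|$ are nonincreasing, and they sum to $n$.

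For $i$ in a gap $(s\dd s']$, let $g(i)=i-s$. The position $i-t$ lies in the same gap exactly when $g(i)>t$. Since $T_{i-t}=T[i-t\dd i)\,T_i$, we obtain the following rule for every $t\ge0$:
\begin{equation}\label{eq:induce}
\parbox{0.85\linewidth}{To get $P_{k+t}$, take the positions $i\in P_k$ with $g(i)>t$, sort them stably by $T[i-t\dd i)$, and subtract $t$ from each.}
\end{equation}

\begin{lemma}\label{lem:layers}
The packed strings $B_0,\ldots,B_{L-1}$ can be computed in $\Oh(n\min(1,b/\sqrt{\log n}))$ time and $\Oh(n/\tau)$ space.
\end{lemma}
\begin{proof}
Let $r=\lceil\sqrt{\log n}/b\rceil$. We build $P_k$ only for the multiples $k<L$ of $r$, each from the previous one, by applying~\eqref{eq:induce} with $t=r$. Counting sort does this with $2^{rb}=\Oh(n^{1/4})$ buckets, whose cost over all steps is negligible. As the sizes $|P_k|$ are nonincreasing, these lists have total length at most $|\Sy|+n/r$, which is within the time bound.

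It remains to derive $B_k,\ldots,B_{k+r-1}$ from $P_k$. This is immediate if $r=1$, so assume $r>1$. Then $b<\sqrt{\log n}$ and $rb<2\sqrt{\log n}$. Replace each $i\in P_k$ by its \emph{record}: the string $T[i-\min(r,g(i))\dd i)$, padded on the left with blanks to length $r$. Store the records as one packed list. For $t=0,\ldots,r-1$, perform the following round.
\begin{enumerate}
\item Output the last symbols of the records as $B_{k+t}$.
\item Sort the records stably by their last symbols.
\item In each record, delete the last symbol and prepend a blank. Drop the records that are now entirely blank.
\end{enumerate}
At the start of round $t$, the list holds the records of the positions $i\in P_k$ with $g(i)>t$. By induction, they are stably sorted by $T[i-t\dd i)$ and end with $T[i-t-1]$. Hence, the output is correct by~\eqref{eq:induce}.

A \emph{pass} applies a fixed function to every record and concatenates the results, where each result is a possibly empty bit string no longer than the record. Steps 1 and 3 are one pass each. Step 2 consists of $b$ stable partitions by a single bit, starting from the least significant one, and each partition is the concatenation of two passes. For each of these $2b+2$ kinds of pass, we precompute a table that processes $\lfloor\frac14\sqrt{\log n}\rfloor$ records at once. These records occupy at most $\frac12\log n$ bits, so the tables have negligible cost. Round $t$ then takes $\Oh(b\,|P_{k+t}|/\sqrt{\log n}+\log n)$ time, where the second term pays for the leftover records in each pass. Over all rounds, this is $\Oh(nb/\sqrt{\log n}+L\log n)$.

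At any moment, we store $\Oh(1)$ lists of at most $|\Sy|$ positions or records. The strings $B_k$ take $\Oh(nb/\log n+L)=\Oh(n/\tau)$ words in total.
\end{proof}

\subsection{The Deep Case}

A gap contains deep positions only if it is longer than $L$, so at most $n/L$ gaps do. Call a deep position \emph{exceptional} if it is among the first $2\tau+1$ positions of its gap. There are $\Oh(\tau n/L)$ exceptional positions.

\begin{lemma}\label{lem:deep}
\begin{enumerate}[label=\rm(\alph*)]
\item Non-exceptional deep positions in the same class are preceded by the same symbol.
\item In $\Oh(n/\tau)$ time, one can partition the deep positions into $\Oh(\tau n/L)$ arithmetic progressions such that each progression is in suffix order and all its positions are preceded by the same symbol.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(s\dd s']$ be a gap containing a deep position. By density at $s+1$, the string $Y=T[s+2\tau+1\dd s'+\tau)$ is periodic. For each non-exceptional deep $i$ in this gap, $T[i-1\dd i+\tau)$ lies within $Y$. By Lemma~\ref{lem:ext}(b), the symbol $T[i-1]$ is then determined by $T[i\dd i+\tau)$, and hence by the key of $i$. This proves (a).

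For (b), find by brute force a period $p\le\frac13\tau$ of the first $\tau$ symbols of $Y$. By Lemma~\ref{lem:ext}(a), it is a period of all of $Y$. Make each exceptional position a progression of its own, and split the other deep positions of the gap by their residues modulo $p$. If $i$ and $i+p$ belong to one progression, then $T[i-1\dd s')=T[i+p-1\dd s'+p)$. Thus $T[i-1]=T[i+p-1]$, and $T_i\prec T_{i+p}$ holds exactly when $T_{s'}\prec T_{s'+p}$. The latter condition does not depend on $i$. Hence, the progression is in suffix order either from left to right or from right to left, and one comparison tells which. We store only its first element, difference, and length.
\end{proof}

Give each progression a \emph{color}, namely the symbol that precedes its positions. Add one more list, of a new color $\ast$, which holds the sorted representatives of the shallow classes. We now have $N=\Oh(n^{1/3}\log n)$ lists, each in suffix order and with constant-time access. Let $M$ be the result of merging them. We never write $M$ down. A \emph{stretch} is a maximal contiguous part of $M$ whose elements have the same color.

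\begin{lemma}\label{lem:merge}
The colors and lengths of the stretches of $M$ can be listed, from left to right, in negligible time.
\end{lemma}
\begin{proof}
Consider two neighbors in $M$ with different colors. At least one of them is deep. If they are in different classes, then by Lemma~\ref{lem:class} the deep one is the first or the last element of its class. If they are in the same class, then one of them is exceptional by Lemma~\ref{lem:deep}(a). There are at most $K^2$ deep classes, so $M$ has $\Oh(K^2+\tau n/L)=\Oh(n^{1/3}\log n)$ stretches.

To extract the next stretch, scan the heads of the nonempty lists. Let $c$ be the color of the smallest head, and let $h$ be the smallest head of any other color. The stretch consists of the remaining elements of color $c$ that precede $h$, or of all remaining elements if there is no such $h$. We count and remove them by one binary search in each list of color $c$. This takes $\Oh(N\log n)$ suffix comparisons per stretch, and $\Oh(n^{2/3}\log^3n)$ time in total.
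\end{proof}

\subsection{The Algorithm}

By Lemma~\ref{lem:class}, replacing every representative in $M$ with its whole class, in suffix order, yields $\SA$. Likewise, $P_k$ for $k<L$ is the concatenation of the classes of depth $k$. We can therefore write the symbols $T[\SA[x]-1]$ for $x=1,\ldots,n$ by going through the stretches.
\begin{enumerate}
\item For a stretch of length $\ell$ and color $c\ne\ast$, append $\ell$ copies of $c$.
\item For a stretch of length $\ell$ and color $\ast$, take the next $\ell$ classes from Lemma~\ref{lem:list}. For each of them, of depth $k$ and size $f$, append the next $f$ unread symbols of $B_k$.
\end{enumerate}
The number of appended pieces is negligible, and we write $\tau$ symbols at a time, so this takes $\Oh(n/\tau)$ time. The result contains a single $\$$, at index $\SA^{-1}[1]$. While converting the result to the input format, we report this index and put $T[n]$ there. All steps other than Lemma~\ref{lem:layers} take $\Oh(n/\tau)$ time and space, which proves our main result.

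\begin{theorem}\label{thm:bwt}
For a packed text $T\in[0\dd\sigma)^n$ with $\sigma=n^{\Oh(1)}$, the packed BWT and the index $\SA^{-1}[1]$ can be computed deterministically in $\Oh(n\min(1,\log\sigma/\sqrt{\log n}))$ time and $\Oh(n/\log_\sigma n)$ space. For a binary text, these bounds are $\Oh(n/\sqrt{\log n})$ and $\Oh(n/\log n)$.
\end{theorem}

\section{Synchronizing Sets Construction}\label{sec:construction}

It remains to prove Proposition~\ref{prop:sync}. A \emph{gram} is a string of length $\tau$, and a \emph{window} is a string of length $2\tau$. The \emph{weight} of a window is the number of positions in $[1\dd n]$ at which it occurs, so the weights sum to $n$. A window is a \emph{break} if its prefix of length $\tau$ is periodic but its prefix of length $\tau+1$ is not.

\subsection{Deterministic Construction}

\begin{construction}\label{cons:greedy}
Start with a \emph{pool} of all windows of positive weight that contain no periodic gram. For a gram $X$, let $\win(X)$ be the total weight of the windows currently in the pool that contain $X$. Let $\wend(X)$ be the total weight of those that begin or end with $X$. While the pool is nonempty:
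\begin{enumerate}
\item choose a gram $X$ with $\win(X)>0$ and $\wend(X)\le\frac6\tau\win(X)$;
\item \emph{mark} the windows in the pool that begin or end with $X$;
\item remove from the pool all windows that contain $X$.
\end{enumerate}
Let $\Sy$ consist of $n$ and of all $i\in[1\dd n]$ such that $T[i\dd i+2\tau)$ is marked or is a break.
\end{construction}

\begin{lemma}\label{lem:size}
A suitable gram always exists, and $|\Sy|\le 9n/\tau+2$.
\end{lemma}
\begin{proof}
Two occurrences of a gram at distance at most $\frac13\tau$ would make it periodic. Hence, every window in the pool contains more than $\frac13\tau$ distinct grams. If the pool has total weight $W>0$, then $\sum_X\win(X)\ge\frac13\tau W$ and $\sum_X\wend(X)\le2W$, so a suitable gram exists by averaging. In each iteration, the weight marked is at most $6/\tau$ times the weight removed. Marked windows thus contribute at most $6n/\tau$ positions.

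Suppose that breaks occur at positions $i<j\le i+\frac13\tau$. The string $X=T[j\dd i+\tau)$ has length at least $\frac23\tau$ and is a suffix of the periodic gram at $i$. Moreover, $X\,T[i+\tau]$ is a prefix of the periodic gram at $j$. By Lemma~\ref{lem:ext}(a), $T[i\dd i+\tau]$ is periodic, a contradiction. Breaks thus contribute at most $3n/\tau+1$ positions.
\end{proof}

\begin{lemma}\label{lem:valid}
The set $\Sy$ of Construction~\ref{cons:greedy} is a weak synchronizing set.
\end{lemma}
\begin{proof}
Consistency holds because the first two symbols of the window at $i\ge1$ reveal whether $i<n$, $i=n$, or $i>n$.

For density, let $d(i)\ge2\tau$. We claim that one of the grams starting in $[i\dd i+2\tau)$ is periodic. The $\tau$ windows starting in $[i\dd i+\tau)$ contain no other grams, so otherwise they are all in the initial pool. They are eventually removed, so there is a first iteration in which the chosen gram $X$ occurs at some $j\in[i\dd i+2\tau)$. At the start of that iteration, all $\tau$ windows are still in the pool. If $j<i+\tau$, the window at $j$ begins with $X$. If not, the window at $j-\tau$ ends with $X$. Either way, a position in $[i\dd i+\tau)$ enters $\Sy$, which contradicts $d(i)\ge2\tau$.

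So let the gram at $j\in[i\dd i+2\tau)$ have period $p\le\frac13\tau$. Suppose that $T[j\dd x+\tau)$ has period $p$ for some $x\in[j\dd i+d(i))$. As $x\notin\Sy$, the window at $x$ is not a break, and so $T[x\dd x+\tau]$ is periodic. By Lemma~\ref{lem:ext}(a), $T[j\dd x+\tau]$ has period $p$. By induction on $x$, so does $T[j\dd i+d(i)+\tau)$.
\end{proof}

\subsection{Efficient Implementation}

\begin{proof}[Proof of Proposition~\ref{prop:sync}]
Cut $[1\dd n]$ into blocks of $\tau$ consecutive positions, the last one possibly shorter. The context of the first position of a block, which we call the context of the block, determines the length of the block and the windows at all its positions. In $\Oh(n/\tau)$ time, we count the blocks having each context. Adding each count to the weights of the corresponding windows gives all weights in negligible time.

Construction~\ref{cons:greedy} looks only at these weights. It makes at most $K$ iterations, each of which takes $K\log^{\Oh(1)}n$ time by brute force, so its cost is negligible. For each context, we then tabulate the list of offsets in a block that belong to $\Sy$ and, for every offset, the number of smaller offsets in this list.

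A second scan of the blocks writes $\Sy$ in $\Oh(n/\tau+|\Sy|)$ time and records, for each block, the number of elements of $\Sy$ before it. One table lookup now gives the number of elements of $\Sy$ smaller than a given position, and hence its gap. Lemmas~\ref{lem:size} and~\ref{lem:valid} complete the proof.
\end{proof}

\end{document}
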